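\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,tikz,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{observation}{Observation}
\newtheorem{claim}{Claim}

\newcommand{\tw}{\mathsf{tw}}
\newcommand{\sqgc}{\mathrm{SQGC}}
\newcommand{\inter}{\mathsf{inter}}
\newcommand{\hex}{\mathsf{hex}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Ccal}{\mathcal{C}}

\title{A Short Proof of the Contraction Bidimensionality\\ of Geometric Intersection Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A graph class has the SQGC property if the treewidth of its members is subquadratic in the side of the largest uniformly triangulated grid to which they contract. Baste and Thilikos proved that this property passes from a class to each of its $(c_1,c_2)$-extensions, and deduced it for bounded-degree string graphs. We give a short, self-contained proof of their theorem, with the same order of dependence on $c_1$ and $c_2$. The required contraction comes from one extremal choice: a largest packing of connected sets, each confined to an open star of a coarse triangulation.
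\end{abstract}

\section{Introduction}

Graphs of large treewidth contain large grids as minors~\cite{RS}. For problems such as \textsc{Dominating Set} a grid minor is not enough, because deleting edges may increase the optimum. One needs a triangulated grid that is obtained by contractions alone. This note is about operations that preserve such grids.

\paragraph{Graph contractions.}
A vertex set is \emph{connected} if it is non-empty and induces a connected subgraph.

\begin{definition}[Contractions]
Let $\sigma:V(G)\to V(H)$. We write $H\le_\sigma G$, or just $H\le G$, if every \emph{fibre} $\sigma^{-1}(x)$ is connected, and two distinct vertices of $H$ are adjacent exactly when an edge of $G$ joins their fibres. We write $H\le^{c}G$ if, in addition, the fibres induce graphs of diameter at most $c$, and $H\le^{(c)}G$ if they have at most $c$ vertices.
\end{definition}

\subsection{Treewidth and triangulated grids}

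Let $\Gamma_k$ be the uniformly triangulated $(k\times k)$-grid (see Section~\ref{sec:prelim}).

\begin{definition}[SQGC]
Let $1\le c<2$. A graph class $\Gcal$ is in $\sqgc(c)$ if there is a constant $\lambda\ge 1$ such that, for every $k\ge3$, every connected\footnote{A disconnected graph contracts to no $\Gamma_k$, hence the restriction. Our proofs remain valid if the word is omitted.} $G\in\Gcal$ with $\Gamma_k\not\le G$ has treewidth at most $\lambda k^c$.
\end{definition}

On such classes, bidimensionality theory provides subexponential parameterized algorithms~\cite{DFHT}, linear kernels~\cite{FLST}, and approximation schemes~\cite{FLRS}, under additional conditions that are surveyed in~\cite{BT}. The basic examples are due to Fomin, Golovach, and Thilikos.

\begin{proposition}[\cite{FGT}]\label{prop:apex}
Let $A$ be a graph that becomes planar after the removal of one vertex. Then the class of $A$-minor-free graphs is in $\sqgc(1)$.
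\end{proposition}

\subsection{String graphs}

Bidimensionality was taken beyond minor-free classes in~\cite{FLS}, for unit disk graphs and map graphs. Grigoriev, Koutsonas, and Thilikos~\cite{GKT} then treated string graphs with a bounded number of crossings per string. These results produce grid minors. Grid contractions were obtained by Baste and Thilikos~\cite{BT}, in the following wider setting.

\begin{definition}[Intersection graphs]
For a family $\Ccal$ of connected sets of $G$, let $I_G(\Ccal)$ be the multigraph on $\Ccal$ with $|C\cap C'|$ edges between any two distinct members $C,C'$. The class $\inter_d(\Gcal)$ consists of the graphs $I_G(\Ccal)$, with $G\in\Gcal$, in which each vertex is incident to at most $d$ edges.
\end{definition}

\subsection{Our contribution}

\begin{definition}[$(c_1,c_2)$-extension]
A graph $H$ belongs to $\Gcal^{(c_1,c_2)}$ if $G\le^{(c_1)}J$ and $H\le^{c_2}J$ for some $G\in\Gcal$ and some graph $J$.
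\end{definition}

\paragraph{The main result.}
We give a new proof of the main theorem of~\cite{BT}.

\begin{theorem}[Baste and Thilikos]\label{thm:main}
For all positive integers $c_1,c_2$ and every $1\le c<2$, $\Gcal\in\sqgc(c)$ implies $\Gcal^{(c_1,c_2)}\in\sqgc(c)$.
\end{theorem}

The difficulty is to show that a large grid contraction of $J$ yields one of $H$. The only earlier proof we know of is that of~\cite{BT}. It maintains a packing of ``states'' and a system of ``freeways'' between them, subject to two normality conditions. These are modified by three procedures, which may take vertices away from states and reroute freeways, and two potentials ensure termination.

From~\cite{GKT,BT} we keep the treewidth estimates that reduce the theorem to this question. From~\cite{BT} we also keep the idea of growing the fibres from balls around a sublattice, with the boundary as one more centre. The rest is replaced by a single constraint: each fibre must stay inside the open star of its centre. A largest packing with this constraint covers $H$, and the constraint itself forces both the edges and the non-edges of the quotient. Open stars, and the treatment of cells in order of dimension, are borrowed from the classical proofs of simplicial approximation and of the carrier lemma (for the latter, see~\cite{Bj}). No topological result is used.

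\paragraph{Consequences.}
The same lemma gives a direct proof of the second theorem of~\cite{BT}.

\begin{theorem}[Baste and Thilikos]\label{thm:inter}
Let $\Gcal\in\sqgc(c)$ be closed under subgraphs, where $1\le c<2$. Then $\inter_d(\Gcal)\in\sqgc(c)$ for every $d\ge0$.
\end{theorem}

Together with Proposition~\ref{prop:apex}, which our proofs do not use, this covers the string graphs above: take $\Gcal$ to be the planar graphs.

Section~\ref{sec:prelim} fixes notation and states the key lemma. Section~\ref{sec:inter} derives Theorem~\ref{thm:inter} from it. Section~\ref{sec:main}, which does not depend on Section~\ref{sec:inter}, proves the key lemma and Theorem~\ref{thm:main}. Section~\ref{sec:concl} has closing remarks.

\section{Definitions and preliminaries}\label{sec:prelim}

Graphs are finite, and edge multiplicities matter only in the definition of $\inter_d$. Distances count edges. (Counting vertices, as in~\cite{BT}, only makes $\Gcal^{(c_1,c_2)}$ smaller.) Two vertex sets \emph{touch} if they intersect or are joined by an edge. The relation $\le$ is transitive. If $H\le_\sigma G$, then $\sigma$ does not increase distances, and images and preimages of connected sets under $\sigma$ are connected.

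\begin{definition}[Grids]
Let $k\ge3$. Join two points of $\{0,\dots,k-1\}^2$ by a \emph{short} edge if they differ by $\pm(1,0)$, $\pm(0,1)$, or $\pm(1,-1)$. The \emph{boundary} $\partial$ is the set of points with a coordinate equal to $0$ or $k-1$. The graph $\Gamma_k$ is obtained by making $(k-1,k-1)$ adjacent to all other points of $\partial$, and $\hat\Gamma_k$ is obtained by adding instead a new vertex adjacent to all points of $\partial$.
\end{definition}

An edge of $\Gamma_k$ that is not short has both ends in $\partial$. Contracting the new vertex of $\hat\Gamma_k$ into $(k-1,k-1)$ shows that $\Gamma_k\le\hat\Gamma_k$.

\begin{definition}[Treewidth]
A \emph{tree-decomposition} of $G$ assigns a \emph{bag} $Y\subseteq V(G)$ to each node of a tree, so that the bags containing any given vertex form a non-empty subtree and every edge lies in a bag. The \emph{treewidth} $\tw(G)$ is the least $w$ for which this can be done with bags of size at most $w+1$.
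\end{definition}

The following fact is standard.

\begin{lemma}\label{lem:tw}
Let $(R_v)_{v\in V(H)}$ be connected sets of $G$ such that $R_u$ and $R_v$ touch whenever $uv\in E(H)$, and each vertex of $G$ lies in $R_v$ for at most $q$ vertices $v$. Then $\tw(H)+1\le q(\tw(G)+1)$.
\end{lemma}

\begin{proof}
In a tree-decomposition of $G$, the bags meeting a connected set form a subtree, and two touching sets meet a common bag. So replacing each bag $Y$ by $\{v\mid R_v\cap Y\ne\emptyset\}$, a set of size at most $q|Y|$, gives a tree-decomposition of $H$.
\end{proof}

\begin{definition}[Projections]
Let $\tau$ assign a connected set $\tau(v)$ of a graph $\Gamma$ to each vertex $v$ of $H$. For $S\subseteq V(\Gamma)$, put
\[S^*=\{v\in V(H)\mid \tau(v)\cap S\neq\emptyset\}.\]
We call $\tau$ an \emph{$r$-projection of $H$ on $\Gamma$} if
\begin{itemize}
\item[(P1)] for every $v$, any two vertices of $\tau(v)$ are at distance at most $r$ in $\Gamma$,
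\item[(P2)] $\tau(u)$ and $\tau(v)$ touch whenever $uv\in E(H)$, and
\item[(P3)] $S^*$ is connected in $H$ whenever $S$ is connected in $\Gamma$.
\end{itemize}
\end{definition}

Here is the key lemma. It is proved in Section~\ref{sec:main}.

\begin{lemma}\label{lem:key}
Let $r\ge0$ and $m\ge3$ be integers, and let $k=(3r+1)(m+1)+1$. If $H$ has an $r$-projection on $\Gamma_k$, then $\Gamma_m\le H$.
\end{lemma}

\section{Proof of Theorem~\ref{thm:inter}}\label{sec:inter}

As in~\cite{BT}, we shrink the sets to minimal trees and use that $\Gamma_k$ has minimum degree three.

\begin{proof}[Proof of Theorem~\ref{thm:inter}]
Let $\lambda$ be the constant of $\Gcal$. Let $H=I_G(\Ccal)\in\inter_d(\Gcal)$, with $G\in\Gcal$, and suppose that $\Gamma_m\not\le H$. Put $k=(6d+1)(m+1)+1$.

Call a vertex of $G$ \emph{shared} if it lies in at least two members of $\Ccal$. Each member contains at most $d$ shared vertices, and each vertex lies in at most $d+1$ members. For $C\in\Ccal$, let $T_C$ be a minimal non-empty subtree of $G[C]$ containing the shared vertices of $C$. \emph{Mark} the vertices of $T_C$ that are shared or have degree at least three in $T_C$. All vertices of degree one in $T_C$ are shared, so at most $2d$ vertices of $T_C$ are marked. The graph $G_0=\bigcup_C T_C$ is in $\Gcal$, and it is connected if $H$ is.

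Suppose that $\Gamma_k\le_\sigma G_0$. We check that the connected sets $\tau(C)=\sigma(V(T_C))$ form a $2d$-projection of $H$. Two trees intersect exactly when their sets are adjacent in $H$, which gives (P2). It also gives (P3), because the trees cover all vertices and edges of the connected graph $G_0[\sigma^{-1}(S)]$.

For (P1), note that an unmarked vertex of $T_C$ has at most two neighbours in $G_0$, all of them in $T_C$. A fibre of $\sigma$ that meets $T_C$ but avoids its marked vertices would thus consist of such vertices, and at most two edges would leave it. This is impossible, as $\Gamma_k$ has minimum degree three. Hence $|\tau(C)|\le2d$, and (P1) follows.

Lemma~\ref{lem:key} now gives $\Gamma_m\le H$, a contradiction. So $\tw(G_0)\le\lambda k^c$, and Lemma~\ref{lem:tw}, applied to the trees, gives $\tw(H)<(d+1)(\lambda k^c+1)=O(m^c)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

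Fix $r\ge 0$ and $m\ge 3$. Put $N=3r+1$, $n=N(m+1)$, and $\Gamma=\Gamma_{n+1}$.

\subsection{Cells, sites, and stars}

The lines $x=iN$, $y=iN$, and $x+y=iN$, for $i\in\mathbb Z$, cut the square $[0,n]^2$ into \emph{triangles} (see Figure~\ref{fig}). A \emph{cell} is one of these closed triangles, one of their \emph{sides}, or one of their \emph{corners}. We identify a cell with the set of vertices of $\Gamma$ that it contains. Every cell is connected, every side is a path with $N$ edges, and every short edge lies in a triangle. The \emph{interior} of a triangle consists of its vertices that are on none of its sides.

\begin{definition}[Sites and stars]
The \emph{sites} are the boundary $\partial$ and the $m^2$ singletons $\{z\}$, where $z$ is a corner outside $\partial$. Two distinct sites are \emph{linked} if some side has one end in each. The \emph{star} $O_s$ of a site $s$ is the set of vertices at distance less than $N$ from $s$ in $\Gamma$.
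\end{definition}

The sites and their links form a copy of $\hat\Gamma_m$, with $\partial$ as the added vertex.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.8]
\fill[blue!12,even odd rule] (0,0) rectangle (4,4) (1,1) rectangle (3,3);
\fill[red!22] (3,2)--(2,3)--(1,3)--(1,2)--(2,1)--(3,1)--cycle;
\draw[gray] (0,0) grid (4,4);
\foreach \i in {1,2,3,4} {\draw[gray] (\i,0)--(0,\i);}
\foreach \i in {1,2,3} {\draw[gray] (\i,4)--(4,\i);}
\draw[ultra thick] (0,0) rectangle (4,4);
\foreach \i in {1,2,3} {\foreach \j in {1,2,3} {\fill (\i,\j) circle (2.5pt);}}
\end{tikzpicture}
\caption{The cells for $m=3$. The sites are the nine dots and the thick boundary. The stars of the central site and of the boundary are shaded.}
\label{fig}
\end{figure}

\begin{observation}\label{obs}
Let $s$ be a site.
\begin{itemize}
\item[(a)] Every cell that meets $O_s$ has a corner in $s$.
\item[(b)] Every triangle with a corner in $s$ has its interior in $O_s$.
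\end{itemize}
\end{observation}

\begin{proof}
For a corner $z$, the vertices reachable from $z$ by fewer than $N$ short edges form the set
\[\hex(z)=\{z+(x,y)\in V(\Gamma)\mid \max(|x|,|y|,|x+y|)<N\}.\]
This is the union of the triangles at $z$, each without its side opposite to $z$. So it contains the interiors of these triangles and meets only cells that contain $z$. For $z\in s$ we have $\hex(z)\subseteq O_s$, which gives (b).

For (a), it suffices to cover $O_s$ by the sets $\hex(z)$ with $z\in s$. If $s=\{z\}$, then $\hex(z)$ misses $\partial$, so paths from $z$ with fewer than $N$ edges use only short edges, and $O_s=\hex(z)$. If $s=\partial$, then each $(x,y)\in O_s$ has a coordinate less than $N$ or greater than $n-N$, since a shortest path to $\partial$ uses only short edges. By symmetry assume $x<N$. Then $(x,y)\in\hex(z)$ for $z=(0,N\lceil y/N\rceil)$.
\end{proof}

Of any two distinct sites, one is a single corner. So, by (a), distinct sites are at distance at least $N$.

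\subsection{From projections to contractions}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $\tau$ be an $r$-projection of $H$ on $\Gamma$. For a site $s$, let $B_s$ be the connected set of vertices of $\Gamma$ at distance at most $r$ from $s$. Consider the families $(X_s)$ of pairwise disjoint connected sets of $H$, one for each site, such that
\begin{equation}\label{eq:packing}
B_s^*\subseteq X_s\qquad\text{and}\qquad \tau(v)\subseteq O_s\ \text{ for every } v\in X_s.
\end{equation}
The sets $B_s^*$ form such a family. They are connected by (P3). By (P1), they are disjoint because $3r<N$, and they satisfy the second condition because $2r<N$.

Choose a family whose union $X$ is as large as possible. By~\eqref{eq:packing}, for every cell $F$ and every site $s$,
\begin{equation}\label{eq:meet}
F^*\text{ meets }X_s\iff F\text{ has a corner in }s.
\end{equation}
Indeed, if $v\in F^*\cap X_s$, then $F$ meets $\tau(v)\subseteq O_s$, and Observation~\ref{obs}(a) applies. Conversely, if $z\in s$ is a corner of $F$, then $\{z\}^*$ is non-empty by (P3) and lies in $F^*\cap B_s^*$.

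\begin{claim}\label{cl:cover}
$X=V(H)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:cover}]
Suppose not. Every $\tau(v)$ meets a cell, so there is an inclusion-minimal cell $F$ with $F^*\not\subseteq X$. By~\eqref{eq:packing}, $F$ is not a corner. The set $F^*$ is connected and meets $X$, so it contains adjacent vertices $u\in X$ and $w\notin X$, say with $u\in X_s$. By~\eqref{eq:meet}, $F$ has a corner $z\in s$. We show that $\tau(w)\subseteq O_s$. Then $w$ can be added to $X_s$, contrary to the choice of the family.

Suppose that $F$ is a side, with ends $z$ and $z'$, and let $p\in\tau(w)\cap F$. As $w\notin X$, the vertex $p$ is in no ball $B_t$. So, along $F$, it is more than $r$ steps from $z'$, and hence fewer than $N-r$ steps from $z$. By (P1), $\tau(w)\subseteq O_s$.

Suppose that $F$ is a triangle. By the minimality of $F$, the set $\tau(w)$ meets no side of $F$, so it meets the interior. All neighbours of an interior vertex lie in $F$. Being connected, $\tau(w)$ is therefore contained in the interior of $F$, and thus in $O_s$ by Observation~\ref{obs}(b).
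\end{proof}

\begin{claim}\label{cl:edges}
For distinct sites $s$ and $t$, an edge of $H$ joins $X_s$ and $X_t$ if and only if $s$ and $t$ are linked.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:edges}]
Let $F$ be a side with ends in $s$ and $t$. By Claim~\ref{cl:cover} and~\eqref{eq:meet}, the connected set $F^*$ lies in $X_s\cup X_t$ and meets both parts. So an edge joins them.

Conversely, suppose that an edge joins $X_s$ and $X_t$, where without loss of generality $s\neq\partial$. By (P2) and~\eqref{eq:packing}, some $p\in O_s$ and $q\in O_t$ are equal or adjacent. As $O_s$ misses $\partial$, every edge at $p$ is short, so some triangle contains both $p$ and $q$. By Observation~\ref{obs}(a), it has a corner in $s$ and a corner in $t$. These are the ends of a side.
\end{proof}

By the two claims, the sets $X_s$ are the fibres of a contraction of $H$ to $\hat\Gamma_m$. Hence $\Gamma_m\le\hat\Gamma_m\le H$.
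\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\lambda$ be the constant of $\Gcal$. Let $G\in\Gcal$, $G\le^{(c_1)}J$, and $H\le^{c_2}J$, with contraction maps $\psi:V(J)\to V(G)$ and $\phi:V(J)\to V(H)$. Note that $G$ is connected if $H$ is. Suppose that $\Gamma_m\not\le H$, where $m\ge3$, and put $k=(3c_2+1)(m+1)+1\le6c_2m$.

If $\Gamma_k\le G$, then $\Gamma_k\le_\sigma J$ for some $\sigma$, and the connected sets
\[\tau(v)=\sigma(\phi^{-1}(v))\]
form a $c_2$-projection of $H$ on $\Gamma_k$. Indeed, (P1) and (P2) hold because $\sigma$ does not increase distances, and (P3) holds because $S^*=\phi(\sigma^{-1}(S))$. Lemma~\ref{lem:key} would then give $\Gamma_m\le H$.

So $\Gamma_k\not\le G$, and $\tw(G)\le\lambda k^c$. Applying Lemma~\ref{lem:tw} to the sets $\phi^{-1}(v)$, $v\in V(H)$, and then to the sets $\{\psi(x)\}$, $x\in V(J)$, we obtain
\[\tw(H)+1\le\tw(J)+1\le c_1(\tw(G)+1)\le c_1\bigl(\lambda(6c_2m)^c+1\bigr)\le 2\lambda c_1(6c_2)^c\cdot m^c.\qedhere\]
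\end{proof}

\section{Conclusions, extensions, and open problems}\label{sec:concl}

The proof gives Theorem~\ref{thm:main} with a constant of order $\lambda c_1c_2^{\,c}$, as in~\cite{BT}. We close with an extension and a question.

\begin{itemize}
\item The diameter bound was used only to check (P1). So Theorem~\ref{thm:main} still holds if the diameter of the connected fibres of $\phi$ is measured in $J$, rather than in the subgraphs that they induce.
\item Lemma~\ref{lem:key} spaces the sites $3r+1$ apart, so that the initial sets $B_s^*$ are disjoint. The corresponding lemma of~\cite{BT} is stated with spacing $2r+1$. The difference affects only the absolute constant in the bound above. What is the smallest spacing for which Lemma~\ref{lem:key} holds?
\end{itemize}

\end{document}
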